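\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prb}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\nd}{\operatorname{nd}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

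\begin{document}

\title[On the extremals of the Khovanskii--Teissier inequality]
{On the extremals of the Khovanskii--Teissier inequality in arbitrary
characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Following a question of Shenfeld and van Handel, Hu and Xiao conjectured a
description of the equality cases of the Khovanskii--Teissier inequality over
any algebraically closed field: the kernel of a supercritical product of nef
classes should be spanned by the prime divisors that it annihilates. Hu
recently proved this over the complex numbers. We prove the conjecture in every
characteristic, and extend it to singular varieties and, in the form of a
reduction theorem, to critical collections. The only Hodge-theoretic input is
the index theorem. The proof resembles an exchange argument of van Handel and Wang
for mixed area measures, and rests on a Bertini-type theorem for nef classes
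that is uniform in the degrees of the hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

In the late 1970s, Khovanskii and Teissier discovered that the
Alexandrov--Fenchel inequality of convex geometry follows from the Hodge index
theorem. The inequality therefore has a counterpart on every projective
variety, over a field of any characteristic. Its equality cases are much harder
to understand than the inequality itself, and the general results that have
recently been obtained about them concern complex varieties. This paper proves
the conjectured description of the equality cases in the supercritical regime
with no assumption on the characteristic.

\subsection{Intersection numbers and the equality problem}

We fix an algebraically closed field $k$. A \emph{variety} is an integral
projective scheme over $k$. Throughout, $X$ is a variety of dimension $n\ge3$,
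$H$ is a very ample divisor on $X$, and $N^1(X)$ is the real vector space of
$\mathbb{R}$-Cartier divisors modulo numerical equivalence.

A \emph{collection} is a tuple $\cL=(L_1,\ldots,L_{n-2})$ of nef classes in
$N^1(X)$. We use the same symbol for the product $L_1\cdots L_{n-2}$. The
Khovanskii--Teissier inequality \cite[\S1.6]{Laz04} states that all nef classes
$A,B$ satisfy
\begin{equation}
\label{eq:kt}
	(A\cdot B\cdot\cL)^2\ge(A^2\cdot\cL)\,(B^2\cdot\cL).
\end{equation}

\begin{prb}
\label{prb:main}
Describe the pairs $A,B$ that attain equality in \eqref{eq:kt}.
\end{prb}

If $A\cdot B\cdot\cL=0$, both sides vanish. If $A\cdot B\cdot\cL>0$, the Hodge
index theorem (Theorem \ref{thm:hodge} below) shows that equality holds if and
only if $A-cB$ belongs to
$$
	\ker\cL=\{x\in N^1(X):x\cdot y\cdot\cL=0\text{ for all }y\in N^1(X)\}
$$
for some $c>0$. Problem \ref{prb:main} thus asks for a geometric description of
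$\ker\cL$. This space is zero when the $L_i$ are ample. For nef classes it can
be nonzero for two quite different reasons, both of which occur on threefolds.

\begin{example}
\label{ex:two}
Let $n=3$, so that $\cL$ consists of a single class $L$.
\begin{enumerate}[$\bullet$]
\itemsep\smallskipamount
\item Let $X$ be the blow-up of $\PP^3$ at a point, $E$ the exceptional
divisor, and $L$ the pullback of a plane. Then $L\cdot E=0$, so the nef classes
$L$ and $L-E$ attain equality. The kernel is explained by a divisor that $L$
does not see.
\item Let $X=(\PP^1)^3$, let $F_1,F_2,F_3$ be the fibers of the projections,
and let $L=F_1+F_2$. Then $L\cdot(F_1-F_2)=0$, although $L$ annihilates no
prime divisor. The kernel is explained by the fact that $L$ is pulled back from
a surface.
\end{enumerate}
\end{example}

\subsection{The conjecture of Hu and Xiao}

For convex polytopes, the equality cases of the Alexandrov--Fenchel inequality
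were determined by Shenfeld and van Handel \cite{SvH23}; for general convex
bodies, see the recent work of Xiong and Zou \cite{XZ26}. Shenfeld and van
Handel asked whether their description persists beyond toric varieties
\cite[\S16.2]{SvH23}. Hu and Xiao \cite{HX26} turned this question into a
precise conjecture, which says that the first mechanism of Example
\ref{ex:two} is the only one once the second has been excluded by a dimension
count.

The \emph{numerical dimension} of a nef class is
$\nd(L)=\max\{j:L^j\cdot H^{n-j}>0\}$. We write $L_I=\sum_{i\in I}L_i$ for
$I\subseteq[n-2]=\{1,\ldots,n-2\}$.

\begin{defn}
A collection $\cL$ is \emph{critical} if $\nd(L_I)\ge|I|+1$ for all nonempty
$I\subseteq[n-2]$, and \emph{supercritical} if $\nd(L_I)\ge|I|+2$ for all such
$I$. A prime divisor $D\subset X$ is \emph{$\cL$-null} if
$H\cdot\cL\cdot D=0$. For smooth $X$, we denote by $V(\cL)\subseteq N^1(X)$ the
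span of the classes of the $\cL$-null divisors.
\end{defn}

These notions do not depend on $H$, and $V(\cL)\subseteq\ker\cL$. The following
is the algebraic form of the conjecture, which is posed in
\cite[Conjecture 1.7]{HX26} over an arbitrary algebraically closed field.

\begin{conj}[Hu--Xiao]
\label{conj:hx}
If $X$ is smooth and $\cL$ is supercritical, then
$$
	\ker\cL=V(\cL).
$$
\end{conj}

The conjecture is known in the following cases:
\begin{enumerate}[$\bullet$]
\itemsep\smallskipamount
\item $X$ is toric \cite{SvH23};
\item the classes can be ordered so that $\nd(L_i)\ge i+2$, for instance when
they are all big \cite[Theorem A]{HX26} (this is stated in characteristic zero,
but it is pointed out there that the tools are available over any field);
\item the $L_i$ are base point free and $k=\mathbb{C}$ \cite{HX25};
\item $k=\mathbb{C}$, with no further assumption \cite[Theorem 1.10]{Hu26}.
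\end{enumerate}
The last result, due to Hu, is the closest to ours. It is an application of
general theorems on kernels of Lefschetz operators to the cohomology of complex
varieties. In positive characteristic, the counterpart of the Hodge theory of
cohomology in higher degrees is the subject of Grothendieck's standard
conjectures \cite{Gro69}, and there, to our knowledge, Conjecture
\ref{conj:hx} has remained open. We will make no use of these conjectures.

\subsection{Main results}

\subsubsection{Supercritical collections}

Our first result settles Conjecture \ref{conj:hx}.

\begin{thm}
\label{thm:super}
Let $X$ be a smooth variety over an algebraically closed field of any
characteristic, and let $\cL$ be supercritical. Then the classes of the
$\cL$-null divisors form a basis of $\ker\cL$.
\end{thm}

\subsubsection{Critical collections}

We will deduce Theorem \ref{thm:super} from a statement that also allows the
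second mechanism of Example \ref{ex:two}. Call a nonempty set $I\subseteq[n-2]$
\emph{tight} if $\nd(L_I)=|I|+1$. For $J\subseteq[n-2]$, let $\cL^J$ be the
collection obtained from $\cL$ by replacing $L_i$ by $H$ for every $i\in J$.

\begin{thm}
\label{thm:critical}
Let $X$ be smooth, let $\cL$ be critical, and let $R$ be the set of indices
that belong to no tight set. Then
$$
	\ker\cL=V(\cL)+\ker\cL^R.
$$
\end{thm}

In other words, a class that lies in no tight set contributes nothing to the
kernel except null divisors. If $\cL$ is supercritical, then $\cL^R=H^{n-2}$
has trivial kernel. Theorem \ref{thm:super} follows, since the null divisors
are linearly independent by a result of \cite{HX26} that we reprove in Lemma
\ref{lem:null}.

\begin{rem}
Our claim of novelty for these theorems concerns positive characteristic. Over
$\mathbb{C}$, we obtain an elementary new proof of Hu's theorem, and Theorem
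\ref{thm:critical} may well be within reach of the methods of \cite{Hu26}. We
do not describe $\ker\cL^R$ when tight sets are present, and we do not treat
the analytic conjectures of \cite{HX26}.
\end{rem}

\subsection{Implications}

\subsubsection{Singular varieties}

Smoothness can be dropped without appealing to resolution of singularities. For
$x\in N^1(X)$ and prime divisors $D_j$ that need not be Cartier, we write
$x\equiv\sum_jc_jD_j$ if both sides have the same intersection number with
every product of $n-1$ classes in $N^1(X)$.

\begin{cor}
\label{cor:singular}
Let $\cL$ be a supercritical collection on any variety $X$. Then
$x\in\ker\cL$ if and only if $x\equiv\sum_jc_jD_j$ for some
$c_j\in\mathbb{R}$ and $\cL$-null divisors $D_j$.
\end{cor}

\subsubsection{Log-concave sequences}

For nef classes $A,B$, the numbers $s_j=A^j\cdot B^{n-j}$ form a log-concave
sequence by \eqref{eq:kt}. Teissier's problem, in which $A,B$ are big and
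equality holds at \emph{every} index, was solved in \cite{BFJ09} in
characteristic zero and in \cite{Cut15} in general. We can now describe
equality at a \emph{single} index. This was done for big classes in
\cite{HX26}, and over $\mathbb{C}$ in \cite[Corollary 1.11]{Hu26}.

\begin{cor}
\label{cor:sequence}
Let $A,B$ be nef classes on any variety $X$, and let $1\le j\le n-1$ with
$s_j>0$. Then $s_j^2=s_{j-1}s_{j+1}$ if and only if
$$
	A-cB\equiv{\textstyle\sum_i}\,c_iD_i
$$
for some $c>0$, $c_i\in\mathbb{R}$, and prime divisors $D_i$ with
$H\cdot A^{j-1}\cdot B^{n-j-1}\cdot D_i=0$.
\end{cor}

\subsection{On the method}
\label{sec:method}

The plan of the proof has a parallel in the work of van Handel and Wang
\cite{vHW25} on the support of mixed area measures. In the usual dictionary,
convex bodies correspond to nef classes, the ball to $H$, directions outside
the support to null divisors, and projections to hypersurface sections.

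Their key lemma \cite[Lemma 4.4]{vHW25} exchanges one body for another. If a
mixed area measure vanishes near a direction in which one of its bodies is
nondegenerate, then it still vanishes there when that body is replaced by any
other. The reason is that monotonicity forces equality in the
Alexandrov--Fenchel inequality, and equality promotes the vanishing of a number
to the vanishing of a measure. To put themselves in a position to use this,
they first modify a body in a way that the measure cannot detect
\cite[Lemma 4.7]{vHW25}. We use two similar steps to exchange $L_1$ for
$H$. We modify an element of $\ker\cL$ by classes that $\cL$ cannot detect, and
then use an inequality $L_1\ge\delta H$ to force equality in the Hodge index
theorem.

The form that the modification takes is due to earlier work. Correcting a class
along null divisors, so that the index theorem applies on each divisor, is the
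local Alexandrov--Fenchel inequality of \cite{SvH23} and the local Hodge index
inequality of \cite{HX26}. When $L_1$ is big, Hu and Xiao combine it with an
inequality $L_1\ge\delta H$ on $X$ itself.

In general $L_1$ only becomes big on a threefold cut out by ample
approximations of $L_2,\ldots,L_{n-2}$. We then meet an analogue of the bad
behavior of supports under projection \cite[Theorem 1.21]{vHW25}: the threefold
carries many divisors that are invisible on $X$, and they change with the
approximation. The main new ingredient of this paper, Theorem
\ref{thm:bertini}, shows that $L_1$ is uniformly nondegenerate on all of them.

\subsection{Organization of this paper}

In \S\ref{sec:prelim} we collect the classical facts that we use and derive
some simple properties of kernels and null divisors. The Bertini-type theorem
is proved in \S\ref{sec:bertini}, and Theorem \ref{thm:critical} in
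\S\ref{sec:exchange}. The two corollaries are deduced in \S\ref{sec:cor}.

\section{Preliminaries}
\label{sec:prelim}

From here until the end of \S\ref{sec:exchange}, the variety $X$ is smooth,
except where stated otherwise. We omit the dots in intersection products. Our
reference for positivity is \cite{Laz04}.

\subsection{Basic notions}

The space $N^1(X)$ is finite-dimensional, and
$$
	\|y\|=\min\{t\ge0:tH+y\text{ and }tH-y\text{ are nef}\}
$$
is a norm on it. Products of nef classes are nonnegative on effective cycles.
Therefore
\begin{equation}
\label{eq:mono}
	|yM_2\cdots M_dZ|\le\|y\|\,HM_2\cdots M_dZ
\end{equation}
for all $y\in N^1(X)$, nef $M_2,\ldots,M_d$, and effective $d$-cycles $Z$. In
particular, a positive product of nef classes with an effective cycle stays
positive when a factor is replaced by an ample class. It follows that
\begin{equation}
\label{eq:nullincl}
	V(\cL^J)\subseteq V(\cL)\subseteq\ker\cL
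	\quad\text{for all }J\subseteq[n-2].
\end{equation}

We will use the following positivity criterion \cite{HX22}, \cite[\S3]{HX26}.

\begin{fact}
\label{fact:pos}
Nef classes $M_1,\ldots,M_n$ satisfy $M_1\cdots M_n>0$ if and only if
$\nd(M_I)\ge|I|$ for every nonempty $I\subseteq[n]$.
\end{fact}

This holds in any characteristic. Indeed, the polynomial
$(t_0H+\sum_it_iM_i)^n$ is Lorentzian \cite[Theorem 4.6]{BH20}, so its support
consists of all lattice points in the base polytope of a polymatroid. The rank
of $I$ in this polymatroid is $\nd(M_I)$ if $0\notin I$, and is $n$ otherwise.

\begin{lem}
\label{lem:pos}
Let $\cL$ be critical, $J\subseteq[n-2]$, and $r\in[n-2]$. Then $\cL^J$ is
critical and $H^2\cL^J>0$. If $r\in J$, or if $r$ belongs to no tight set of
$\cL$, then $L_r^2\cL^J>0$.
\end{lem}

\begin{proof}
A sum of nef classes that includes $H$ has numerical dimension $n$, so $\cL^J$
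is critical. Fact \ref{fact:pos} yields $H^2\cL>0$ and
$L_r^2\cL^{\{r\}}=L_rH\cL>0$. It also yields $L_r^2\cL>0$ if $r$ belongs to no
tight set. These products stay positive when further factors are replaced
by~$H$.
\end{proof}

\subsection{The index theorem and Siu's inequality}

\begin{thm}[Hodge index theorem]
\label{thm:hodge}
The following hold.
\begin{enumerate}[a.]
\itemsep\smallskipamount
\item Let $S$ be an integral projective surface over any field, and let $A,x$
be $\mathbb{R}$-Cartier classes on $S$ with $A$ ample. If $xA=0$, then
$x^2\le0$.
\item Let $\cL$ be a collection on a possibly singular variety, and let $M,x$
be classes with $M^2\cL>0$ and $xM\cL=0$. Then $x^2\cL\le0$, with equality if
and only if $x\in\ker\cL$.
\item $\ker H^{n-2}=0$.
\end{enumerate}
\end{thm}

Over an algebraically closed field, part $a$ follows from
\cite[Theorem V.1.9]{Har77} by resolving $S$. Over a general field, the
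geometric components of $S$ are conjugate, so they have the same intersection
numbers with classes defined on $S$. Part $b$ expresses that the form
$(x,y)\mapsto xy\cL$ has at most one positive eigenvalue, which follows from
part $a$ by Bertini's theorem and continuity. For part $c$, see
\cite[Theorem 9.6.3]{Kle05}.

The next result is \cite[Theorem 2.2.15]{Laz04} for threefolds. Its proof does
not depend on the characteristic; see also \cite{Cut15}.

\begin{thm}[Siu's inequality]
\label{thm:siu}
Let $A,B$ be ample $\mathbb{Q}$-Cartier divisors on an integral projective
threefold over an algebraically closed field. If $A^3>3A^2B$, then $A-B$ is
big.
\end{thm}

\subsection{Kernels and null divisors}

We first note that the ample factors of a collection have no influence on its
kernel.

\begin{lem}
\label{lem:kermono}
Let $\cL$ be critical and $x\in\ker\cL^J$. Then
$$
	x\,y\,{\textstyle\prod_{i\in J}}y_i\,{\textstyle\prod_{i\notin J}}L_i=0
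	\quad\text{for all }y,y_i\in N^1(X).
$$
In particular, $\ker\cL^J\subseteq\ker\cL$.
\end{lem}

\begin{proof}
By multilinearity, we may assume that the $y_i$ are ample. We substitute them
for $H$ one at a time. By Lemma \ref{lem:pos}, it is enough to prove the
following: if $\cT$ is a product of $n-3$ nef classes with $H^3\cT>0$ and
$x\in\ker(H\cT)$, then $x\in\ker(A\cT)$ for every ample $A$.

Choose $t>0$ so that $A'=tH-A$ is ample. As $xHA\cT=0$ and $H^2A\cT>0$, Theorem
\ref{thm:hodge} gives $x^2A\cT\le0$. Likewise $x^2A'\cT\le0$. The sum of these
two numbers is $t\,x^2H\cT=0$. Thus $x^2A\cT=0$, and the equality case of
Theorem \ref{thm:hodge} gives $x\in\ker(A\cT)$.
\end{proof}

Next, we show that a divisor that is not null is far from being null. Part $a$
of the following lemma is contained in \cite{HX26}.

\begin{lem}
\label{lem:null}
Let $\cL$ be critical.
\begin{enumerate}[a.]
\itemsep\smallskipamount
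\item The classes of the $\cL$-null divisors are linearly independent.
\item There is $c_0>0$ so that $H\cL D\ge c_0H^{n-1}D$ for every prime divisor
$D$ that is not $\cL$-null.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts rest on the following observation.

\begin{claim}
If $\theta H\cL=0$ and $\theta^2\cL^J\ge0$ for all $J$, then $\theta=0$.
\end{claim}

Indeed, suppose that $\theta H\cL^J=0$, let $r\notin J$, and put
$J'=J\cup\{r\}$. Then $\theta L_r\cL^{J'}=\theta H\cL^J=0$, while
$L_r^2\cL^{J'}>0$ by Lemma \ref{lem:pos}. Since $\theta^2\cL^{J'}\ge0$, Theorem
\ref{thm:hodge} gives $\theta\in\ker\cL^{J'}$, and in particular
$\theta H\cL^{J'}=0$. Starting from $J=\varnothing$, we arrive at
$\theta\in\ker H^{n-2}=0$.

For part $a$, write a linear relation as $Z_+\equiv Z_-$, where $Z_\pm$ are
nonnegative combinations of null divisors without common components. The class
$\theta$ of $Z_+$ satisfies $\theta^2\cL^J=Z_+Z_-\cL^J\ge0$, so $\theta=0$ by
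the claim. Thus $H^{n-1}Z_\pm=0$, which forces $Z_\pm=0$.

If part $b$ fails, there are pairwise distinct prime divisors $D_m$ so that
$\theta_m=D_m/(H^{n-1}D_m)$ satisfies $\theta_mH\cL\to0$. We have
$|y\theta_mH^{n-2}|\le\|y\|$ for all $y$ by \eqref{eq:mono}, so the sequence
$\theta_m$ is bounded by part $c$ of Theorem \ref{thm:hodge}. Pass to a
subsequence with a limit $\theta$. Distinct prime divisors intersect in an
effective cycle, so
$$
	\theta^2\cL^J=\lim_m\theta_m\theta_{m+1}\cL^J\ge0.
$$
The claim gives $\theta=0$, which contradicts $\theta H^{n-1}=1$.
\end{proof}

\section{A Bertini theorem for nef classes}
\label{sec:bertini}

Let $N_1,\ldots,N_{n-3}$ be very ample line bundles on $X$, and put
$P=|N_1|\times\cdots\times|N_{n-3}|$. Consider the incidence variety
$$
	\cX=\{(p,G_1,\ldots,G_{n-3})\in X\times P:
	p\in G_1\cap\cdots\cap G_{n-3}\}.
$$
The \emph{generic threefold} of $(N_1,\ldots,N_{n-3})$ is the fiber $Y$ of
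$\cX\to P$ over the generic point. By Bertini's theorem for very ample linear
systems, $Y$ is a smooth and geometrically integral projective threefold over
the field $F=k(P)$. When $n=3$, we simply have $Y=X$.

As $Y$ is a closed subscheme of $X_F$, classes in $N^1(X)$ can be intersected
with cycles on $Y$. Ample and nef classes remain so on $Y$, and
\eqref{eq:mono} continues to hold. We say that a prime divisor $S\subset Y$
\emph{comes from $X$} if it is the pullback of a prime divisor of $X$ under the
map $Y\to X$.

Write $\cN=N_1\cdots N_{n-3}$, and let $\cN_j$ be the product obtained from
$\cN$ by replacing $N_j$ by $H$. This section is devoted to the following
result.

\begin{thm}
\label{thm:bertini}
Let $L\in N^1(X)$ be nef, and let $\delta>0$ satisfy
\begin{equation}
\label{eq:delta}
	L^3\cN_j>3\delta\,L^2H\cN_j\quad\text{for all }j\in[n-3].
\end{equation}
Then every prime divisor $S\subset Y$ that does not come from $X$ satisfies
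$$
	LHS\ge\delta\,H^2S.
$$
\end{thm}

Condition \eqref{eq:delta} is open, and is unchanged when the $N_i$ are
replaced by multiples. One value of $\delta$ therefore serves for hypersurfaces
of arbitrarily large degree whose directions approach the boundary of the ample
cone.

\subsection{Outline of the proof}

If $S$ does not come from $X$, then it moves with one of the hypersurfaces, say
$G_j$. As $G_j$ varies and the others stay fixed, $S$ sweeps out the fourfold
$\bigcap_{i\ne j}G_i$. A hyperplane section of $S$ therefore sweeps out a
hyperplane section of this fourfold. The latter is a threefold on which
$L-\delta H$ is effective by Siu's inequality, and an effective divisor has
nonnegative degree on a curve that moves in a covering family.

Working at the generic point makes this argument precise without any
separability assumption. It also provides a free substitute for the Lefschetz
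theorem on Picard groups, with which we begin.

\subsection{Divisors on the generic threefold}

\begin{lem}
\label{lem:pic}
For every prime divisor $S\subset Y$, there is $s\in N^1(X)$ so that
$$
	xyS=xys\cN\quad\text{for all }x,y\in N^1(X).
$$
If $S$ is the pullback of a prime divisor $D\subset X$, we may take $s=D$.
\end{lem}

\begin{proof}
The map $\cX\to X$ is a fiber product of projective bundles, and the hyperplane
class of $|N_i|$ has degree one on the fibers of the $i$th bundle. So $\cX$ is
a smooth variety, and $\Pic\cX$ is generated by line bundles pulled back from
$X$ and from $P$. The latter are trivial on $Y$. Taking the closure of $S$ in
$\cX$, we find that $\mathcal{O}_Y(S)$ is pulled back from $X$. It remains to
note that $Y$ is a complete intersection of class $\cN$ in $X_F$.
\end{proof}

\begin{lem}
\label{lem:effective}
Let $L\in N^1(X)$ be nef and $\delta>0$, with $L^3\cN>3\delta L^2H\cN$. Then
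$L-\delta H$ is a positive combination of classes of line bundles on $X$ whose
pullbacks to $Y$ have nonzero sections.
\end{lem}

\begin{proof}
Choose a rational $\delta'>\delta$ so close to $\delta$ that the ample class
$L'=L+(\delta'-\delta)H$ satisfies $L'^3\cN>3\delta'L'^2H\cN$. Write $L'$ as a
convex combination of nearby rational ample classes $A$ that satisfy the same
strict inequality. Then $L-\delta H=L'-\delta'H$ is a convex combination of the
classes $A-\delta'H$. Each of them is big on $Y_{\bar F}$ by Theorem
\ref{thm:siu}. So a positive multiple of it is represented by a line bundle on
$X$ that has a nonzero section on $Y_{\bar F}$, and hence on $Y$ by flat base
change.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bertini}}

\begin{proof}[Proof of Theorem \ref{thm:bertini}]
Let $\cS\subset\cX$ be the closure of $S$, which is a prime divisor. Suppose
first that its image $D\subseteq X$ is a proper subvariety. The preimage of $D$
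in $\cX$ is an integral proper subscheme that contains $\cS$, so it equals
$\cS$. Then $D$ is a prime divisor and $S$ comes from $X$, contrary to
assumption. Hence $\cS$ maps onto $X$.

The generic fiber of $\cS\to X$ is therefore a hypersurface in a product of
$n-3$ projective spaces of positive dimension over $k(X)$. Its equation has
positive degree in one of the factors, say the $j$th. So this hypersurface maps
onto the product of the other factors. In other words, the map
$$
	\cS\longrightarrow\cX_j
$$
that forgets $G_j$ is surjective, where $\cX_j$ is the incidence variety of
$(N_i)_{i\ne j}$.

Let $\mathcal{H}=\{(p,G)\in X\times|H|:p\in G\}$, which is a projective bundle
over $X$. By base change, we obtain a surjective map of varieties
$$
	\mathcal{C}=\cS\times_X\mathcal{H}
	\longrightarrow\cX'=\cX_j\times_X\mathcal{H}.
$$
Here $\cX'$ is the incidence variety of the family in which $N_j$ is replaced
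by $H$. Denote its generic threefold by $Y'$.

Let $C$ be the generic fiber of $\mathcal{C}\to P\times|H|$. This is the
section of $S$ by the generic member of $|H|$. It is a projective curve over
$k(P\times|H|)$, is integral because $\mathcal{C}$ is, and satisfies $yC=yHS$
for all $y\in N^1(X)$. The map $\mathcal{C}\to\cX'$ restricts to a morphism of
schemes $C\to Y'$ over $X$. The generic points of $C$ and $Y'$ are those of
$\mathcal{C}$ and $\cX'$, so the former is sent to the latter.

Consequently, a nonzero section of a line bundle on $Y'$ pulls back to a
nonzero section on $C$, and the line bundle has nonnegative degree on $C$. By
\eqref{eq:delta}, Lemma \ref{lem:effective} applies to $Y'$. We conclude that
$(L-\delta H)HS=(L-\delta H)C\ge0$.
\end{proof}

\begin{rem}
Some positivity of $L$ is needed. Let $X=\PP^1\times\PP^3$, and let $L$ be the
class of a fiber over $\PP^1$. Let $S$ be a component of the fiber of
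$Y\to\PP^1_F$ over an $F$-point that is not defined over $k$. Then $S$ does not
come from $X$, but $LHS=0$.
\end{rem}

\section{Proof of the main theorem}
\label{sec:exchange}

We will prove the following exchange theorem, which plays the role of
\cite[Lemma 4.4]{vHW25} in our setting.

\begin{thm}
\label{thm:exchange}
Let $\cL$ be critical, and suppose that $L_r^2\cL>0$. Then
$$
	\ker\cL=V(\cL)+\ker\cL^{\{r\}}.
$$
\end{thm}

Theorem \ref{thm:critical} follows by exchanging one class after another.

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Let $J\subset R$ and $r\in R\backslash J$. By Lemma \ref{lem:pos}, we can apply
Theorem \ref{thm:exchange} to $\cL^J$ and $r$. Together with
\eqref{eq:nullincl}, this gives
$$
	\ker\cL^J\subseteq V(\cL)+\ker\cL^{J\cup\{r\}}.
$$
Iterating from $J=\varnothing$ yields $\ker\cL\subseteq V(\cL)+\ker\cL^R$. The
reverse inclusion holds by \eqref{eq:nullincl} and Lemma \ref{lem:kermono}.
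\end{proof}

\subsection{Outline of the proof}

Let $r=1$, and write $L=L_1$ and $\cT=L_2\cdots L_{n-2}$. Suppose for a moment
that $\cT$ is the class of a threefold. Since $L^3\cT>0$, the class
$L-\delta H$ is a positive combination of surfaces $S$ in this threefold for
small $\delta>0$.

Let $\alpha\in\ker\cL$. If $L$ is not numerically trivial on $S$, the index
theorem on $S$ should turn $\alpha LS=0$ into $\alpha^2S\le0$. For the
remaining surfaces, we hope to achieve the same inequality by modifying
$\alpha$ along null divisors. Summing over $S$, the modified class $\beta$
would satisfy
$$
	0=\beta^2L\cT\le\delta\,\beta^2H\cT.
$$
This forces equality in the index theorem for $H\cT$, so that
$\beta\in\ker(H\cT)$.

In reality $\cT$ is only a limit of multiples of classes of threefolds, and
every step acquires an error. The surfaces change along the approximation, so
we must bound the error on each $S$ by $o(1)\,H^2S$, uniformly in $S$. This
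requires two estimates. We must know that $LHS/H^2S$ is bounded below, unless
$S$ comes from a null divisor. This is provided by Theorem \ref{thm:bertini}
and Lemma \ref{lem:null}. We must also know that $\beta LS/H^2S$ is uniformly
small. This is the purpose of the next two lemmas.

\subsection{Modification within the kernel}

A \emph{perturbation} of $\cL$ is a family of collections
$\cA=(A_1,\ldots,A_{n-2})$, indexed by $\eps>0$, of the form
$$
	A_i=L_i+\eps H_i,
$$
where the classes $H_i=H_i(\eps)$ are ample and converge to $H$ as
$\eps\downarrow0$. We suppress the dependence on $\eps$, and all limits are
taken as $\eps\downarrow0$. The $A_i$ are ample, and the freedom in $H_i$
allows us to choose them rational.

The form defined by $\cA$ degenerates on $\ker\cL$ at several different rates.
Nonetheless, the associated orthogonal projections converge. The argument is in
the spirit of the limits of primitive spaces studied in \cite{dCM05}.

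\begin{lem}
\label{lem:modify}
Let $\cL$ be critical, $\cA$ a perturbation of $\cL$, and $W$ a subspace of
$\ker\cL$. For small $\eps$, there are linear maps
$\Pi_\eps:N^1(X)\to N^1(X)$ with the following properties.
\begin{enumerate}[a.]
\itemsep\smallskipamount
\item $\Pi_\eps y-y\in W$ for all $y\in N^1(X)$.
\item $(\Pi_\eps y)\,w\,\cA=0$ for all $y\in N^1(X)$ and $w\in W$.
\item $\Pi_\eps$ converges as $\eps\downarrow0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $d\ge1$, define
$$
	W_d=\{w\in W:w\in\ker\cL^J\text{ whenever }|J|<d\}.
$$
Then $W=W_1\supseteq W_2\supseteq\cdots\supseteq W_{n-1}=0$, where the last
equality is part $c$ of Theorem \ref{thm:hodge}. Choose a complement $U_d$ of
$W_{d+1}$ in $W_d$ for each $d$. Let $w_1,\ldots,w_q$ be a basis of $W$ with
$w_i\in U_{d_i}$.

We expand
$$
	\cA=\sum_{J\subseteq[n-2]}\eps^{|J|}\prod_{l\in J}H_l
	\prod_{l\notin J}L_l.
$$
By Lemma \ref{lem:kermono}, the terms with $|J|<d_i$ annihilate $w_i$.
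Therefore
\begin{equation}
\label{eq:leading}
	\eps^{-d_i}\,y\,w_i\,\cA\longrightarrow
	\ell_i(y):=\sum_{|J|=d_i}y\,w_i\,\cL^J
	\quad\text{for all }y\in N^1(X).
\end{equation}

We claim that the matrix $(\ell_i(w_j))_{i,j}$ is invertible. It is block
triangular, because $\ell_i(w_j)=0$ if $d_j>d_i$. Its diagonal blocks are the
matrices of the quadratic forms
$$
	Q_d(w)=\sum_{|J|=d}w^2\cL^J,\qquad w\in U_d.
$$
Let $w\in U_d$ and $|J|=d$, and choose any $r\in J$. Then
$wL_r\cL^J=wH\cL^{J\backslash\{r\}}=0$, while $L_r^2\cL^J>0$ by Lemma
\ref{lem:pos}. By Theorem \ref{thm:hodge}, we have $w^2\cL^J\le0$, with
equality only if $w\in\ker\cL^J$. Thus $Q_d(w)<0$ unless
$w\in U_d\cap W_{d+1}=0$. This proves the claim.

Now put $\Pi_\eps y=y-\sum_jz_jw_j$, where $z$ solves the linear system
$$
	\sum_j\big(\eps^{-d_i}w_jw_i\cA\big)z_j=\eps^{-d_i}y\,w_i\cA,
	\qquad i=1,\ldots,q.
$$
By \eqref{eq:leading}, the right-hand side converges, and the matrix converges
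to an invertible one. So the solution exists for small $\eps$, is linear in
$y$, and converges. Properties $a$ and $b$ hold by construction.
\end{proof}

\begin{lem}
\label{lem:solve}
Let $\cL$ be critical and $\cA$ a perturbation of $\cL$. Let $\varphi_\eps$ be
linear functionals on $N^1(X)$ that vanish on $\ker\cL$, with
$\varphi_\eps\to0$. Then for small $\eps$ there are $\gamma_\eps\in N^1(X)$
with $\gamma_\eps\to0$ and
$$
	\varphi_\eps(y)=\gamma_\eps\,y\,\cA\quad\text{for all }y\in N^1(X).
$$
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:modify} with $W=\ker\cL$, and let $U$ be a complement of
$W$ in $N^1(X)$. By properties $a$ and $c$, the bilinear forms
$(x,y)\mapsto(\Pi_\eps x)\,y\,\cA$ on $U$ converge to $(x,y)\mapsto xy\cL$,
which is nondegenerate on $U$. Hence there are $x_\eps\in U$ with $x_\eps\to0$
so that $\gamma_\eps=\Pi_\eps x_\eps$ satisfies the desired identity for
$y\in U$. For $y\in W$, both sides of the identity vanish by property $b$.
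Finally, $\gamma_\eps\to0$ by property $c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exchange}}

We need one more elementary fact, which is a version of the index theorem with
an error term.

\begin{lem}
\label{lem:surface}
Let $S$ be a prime divisor of a generic threefold, and let $x,A\in N^1(X)$ with
$A$ ample. Then
$$
	x^2S\le2\|x\|\,\frac{|xAS|}{HAS}\,H^2S.
$$
\end{lem}

\begin{proof}
Let $t=xAS/HAS$, so that $(x-tH)AS=0$. Part $a$ of Theorem \ref{thm:hodge}
gives $(x-tH)^2S\le0$. Hence $x^2S\le2t\,xHS\le2|t|\,\|x\|\,H^2S$ by
\eqref{eq:mono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exchange}]
We may assume that $r=1$. Write $L=L_1$ and $\cT=L_2\cdots L_{n-2}$, so that
$\cL=L\cT$ and $\cL^{\{1\}}=H\cT$. The space
$$
	W=V(\cL)+\ker(H\cT)
$$
is contained in $\ker\cL$ by \eqref{eq:nullincl} and Lemma \ref{lem:kermono}.
We fix $\alpha\in\ker\cL$ and aim to show that $\alpha\in W$. Choose a
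perturbation $\cA$ of $\cL$ by rational classes, and put
$\cT_\eps=A_2\cdots A_{n-2}$.

\medskip

\textit{Step 1: the modification.}
Let $\beta_\eps=\Pi_\eps\alpha$, where $\Pi_\eps$ is given by Lemma
\ref{lem:modify} for $\cL$, $\cA$ and $W$. Then $\beta_\eps$ converges to a
class $\beta\in\alpha+W\subseteq\ker\cL$, and
\begin{equation}
\label{eq:orth}
	\beta_\eps\,w\,A_1\cT_\eps=0\quad\text{for all }w\in W.
\end{equation}
The functionals $\varphi_\eps(y)=\beta_\eps yA_1\cT_\eps$ converge to
$y\mapsto\beta y\cL=0$, and vanish on $\ker(H\cT)$ by \eqref{eq:orth}. We apply
Lemma \ref{lem:solve} to the critical collection $\cL^{\{1\}}$ and its
perturbation $((1+\eps)H,A_2,\ldots,A_{n-2})$. After absorbing the factor
$1+\eps$, we obtain $\gamma_\eps\to0$ so that
\begin{equation}
\label{eq:gamma}
	\beta_\eps\,y\,A_1\cT_\eps=\gamma_\eps\,y\,H\cT_\eps
	\quad\text{for all }y\in N^1(X).
\end{equation}

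\medskip

\textit{Step 2: the threefold.}
By assumption $L^3\cT>0$, and this product stays positive when a factor of
$\cT$ is replaced by $H$. We can therefore fix $\delta>0$ so that
$$
	L^3\cT'>3\delta\,L^2H\cT'
$$
holds for $\cT'=\cT$, and for each product $\cT'$ obtained from $\cT$ by
replacing one factor by $H$. For small $\eps$, the same inequalities hold with
$\cT_\eps$ in place of $\cT$.

For each such $\eps$, choose very ample line bundles whose classes are positive
multiples of $A_2,\ldots,A_{n-2}$, and let $Y$ be their generic threefold.
Their product is $\mu\cT_\eps$ for some $\mu=\mu(\eps)>0$. Both Theorem
\ref{thm:bertini} and Lemma \ref{lem:effective} apply to $Y$, with the value of
$\delta$ that we have fixed. By the latter, there are finitely many prime
divisors $S\subset Y$ and numbers $t_S>0$ so that
\begin{equation}
\label{eq:decomp}
	\mu\,x^2(L-\delta H)\cT_\eps=\sum_St_S\,x^2S
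	\quad\text{for all }x\in N^1(X).
\end{equation}

\medskip

\textit{Step 3: a uniform estimate.}
The heart of the proof is the following.

\begin{claim}
There is $c>0$ so that, for all small $\eps$ and all prime divisors
$S\subset Y$,
\begin{equation}
\label{eq:key}
	\beta_\eps^2S\le\frac2c\,\|\beta_\eps\|\,\|\gamma_\eps\|\,H^2S.
\end{equation}
\end{claim}

Suppose first that $S$ is the pullback of an $\cL$-null divisor $D$. Then
$\beta_\eps A_1S=\mu\,\beta_\eps DA_1\cT_\eps=0$ by Lemma \ref{lem:pic} and
\eqref{eq:orth}. So $\beta_\eps^2S\le0$ by Lemma \ref{lem:surface}, and
\eqref{eq:key} holds.

For all other $S$, we show that
\begin{equation}
\label{eq:lower}
	HA_1S\ge c\,H^2S
\end{equation}
with a constant $c>0$ that depends neither on $S$ nor on $\eps$. If $S$ does
not come from $X$, then $HA_1S\ge HLS\ge\delta H^2S$ by Theorem
\ref{thm:bertini}. Otherwise $S$ is the pullback of a prime divisor $D$ that is
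not $\cL$-null. As the classes $A_i-L_i$ are ample, Lemma \ref{lem:null} and
\eqref{eq:mono} yield
$$
	HA_1S=\mu\,H\cA D\ge\mu\,H\cL D\ge\mu c_0\,H^{n-1}D
	\ge\frac{c_0}{\|A_2\|\cdots\|A_{n-2}\|}\,H^2S.
$$
The norms $\|A_i\|$ stay bounded as $\eps\downarrow0$, so \eqref{eq:lower}
follows.

Next, let $s\in N^1(X)$ be the class that Lemma \ref{lem:pic} associates to
$S$. Taking $y=s$ in \eqref{eq:gamma} gives $\beta_\eps A_1S=\gamma_\eps HS$,
and thus
\begin{equation}
\label{eq:upper}
	|\beta_\eps A_1S|\le\|\gamma_\eps\|\,H^2S
\end{equation}
by \eqref{eq:mono}. No bound on $s$ is needed here. The claim follows by
inserting \eqref{eq:lower} and \eqref{eq:upper} in Lemma \ref{lem:surface}.

\medskip

\textit{Step 4: the exchange.}
Multiply \eqref{eq:key} by $t_S$ and sum over $S$. Using \eqref{eq:decomp} with
$x=\beta_\eps$ and with $x=H$, and cancelling $\mu$, we obtain
$$
	\beta_\eps^2(L-\delta H)\cT_\eps\le
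	\frac2c\,\|\beta_\eps\|\,\|\gamma_\eps\|\,H^2(L-\delta H)\cT_\eps.
$$
The right-hand side tends to zero. Since $\beta\in\ker(L\cT)$, it follows that
$$
	0=\beta^2L\cT\le\delta\,\beta^2H\cT.
$$
On the other hand, $\beta LH\cT=0$, and $L^2H\cT>0$ by Lemma \ref{lem:pos}.
Thus $\beta$ attains equality in part $b$ of Theorem \ref{thm:hodge} for the
collection $H\cT$. We conclude that $\beta\in\ker(H\cT)\subseteq W$, and hence
that $\alpha\in W$.
\end{proof}

\section{Singular varieties and log-concave sequences}
\label{sec:cor}

We now allow $X$ to be singular. By de Jong's theorem
\cite[Theorem 4.1]{dJ96}, there is a smooth variety $X'$ and a surjective,
generically finite morphism $\pi:X'\to X$.

\begin{proof}[Proof of Corollary \ref{cor:singular}]
If $x\equiv\sum_jc_jD_j$ with $\cL$-null divisors $D_j$, then $x\in\ker\cL$ by
\eqref{eq:mono}, which does not require smoothness.

Conversely, let $x\in\ker\cL$. Put $\cL'=\pi^*\cL$, $x'=\pi^*x$, and
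$M=\pi^*H$. By the projection formula and \eqref{eq:mono} on $X'$, pulling back
by $\pi$ does not decrease numerical dimensions. So $\cL'$ is supercritical and
$\nd(M)=n$, and Fact \ref{fact:pos} gives $M^2\cL'>0$. The projection formula
also gives $x'M\cL'=x'^2\cL'=0$. Hence $x'\in\ker\cL'$ by Theorem
\ref{thm:hodge}.

By Theorem \ref{thm:super}, we can write $x'\equiv\sum_jc_jD_j'$ with
$\cL'$-null divisors $D_j'$. Pushing forward, we obtain
$$
	(\deg\pi)\,x\equiv{\textstyle\sum_j}\,c_j\,\pi_*D_j'.
$$
Each cycle $\pi_*D_j'$ is either zero or a positive multiple of a prime
divisor. That divisor is $\cL$-null, because $H\cL\,\pi_*D_j'=M\cL'D_j'=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sequence}]
Let $\cL$ consist of $j-1$ copies of $A$ and $n-j-1$ copies of $B$. Then
$s_{j+1}=A^2\cL$, $s_j=AB\cL$, and $s_{j-1}=B^2\cL$. If $A-cB$ has the stated
form, it lies in $\ker\cL$. So $s_{j+1}=cs_j$ and $s_j=cs_{j-1}$, and equality
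holds.

Conversely, suppose that $s_{j-1}s_{j+1}=s_j^2>0$. The positivity of $s_{j+1}$,
$s_{j-1}$ and $s_j$ implies, in this order, that
$$
	\nd(A)\ge j+1,\qquad\nd(B)\ge n-j+1,\qquad\nd(A+B)=n.
$$
Thus $\cL$ is supercritical. With $c=s_j/s_{j-1}$, the class $x=A-cB$ satisfies
$xB\cL=x^2\cL=0$. As $B^2\cL>0$, Theorem \ref{thm:hodge} gives $x\in\ker\cL$,
and Corollary \ref{cor:singular} completes the proof.
\end{proof}

\end{document}
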